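\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\round}[1]{\lfloor#1\rfloor}
\newcommand{\cF}{\mathcal F}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Intermittent quasistatic dynamics via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quasistatic dynamical system, Pomeau--Manneville map, ergodic theorem, empirical measure, convexity}

\begin{abstract}
We give a short, elementary proof of the ergodic theorem of Lepp\"anen and Stenlund for slowly varying Pomeau--Manneville maps, covering both parameter ranges and the uniqueness of the physical family of measures. The proof rests on the convexity of the two branches. It needs no estimates on memory loss, correlations or distortion, and no perturbation theory. It also removes the assumptions of H\"older regularity and of a convergence rate for the parameters.
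\end{abstract}

\maketitle


\section{Introduction}
Quasistatic dynamical systems, due to Dobbs and Stenlund~\cite{DS}, are driven by maps which change very little in one step but may change a great deal in the long run. Their time averages were determined in~\cite{DS,S} under uniform hyperbolicity, and by Lepp\"anen and Stenlund~\cite{LS} for intermittent maps of Pomeau--Manneville type. The last result was derived from a quantitative theory of mixing for time-dependent compositions. The purpose of this note is to prove it without that theory. We first describe the maps, then the quasistatic system, and then the theorem.

\medskip
\noindent{\bf Notations and conventions.} Probabilities and expectations refer to the Lebesgue measure~$m$ on the Borel subsets of~$[0,1]$. We write $\nu(f)=\int f\,d\nu$, and $\delta_y$ is the unit mass at~$y$. Limits of measures are weak limits.

\subsection{The intermittent maps}
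For $0\le\alpha\le1$, let
\[
T_\alpha(x)=
\begin{cases}
x(1+2^\alpha x^\alpha), & 0\le x<\tfrac12,\\
2x-1, & \tfrac12\le x\le 1.
\end{cases}
\]
If $\alpha<1$, then $T_\alpha$ has an ergodic invariant probability measure~$\hat\mu_\alpha$, called the SRB measure, which is equivalent to~$m$ and has a nonincreasing density~$\hat h_\alpha$; see~\cite{LSV}. (Of course, $\hat\mu_0=m$.) This is the only result about the maps that we quote, and Remark~\ref{rem:SRB} shows how to do without it. For $f\in C([0,1])$, Birkhoff's theorem gives
\begin{equation}\label{eq:Borel}
\hat\mu_\alpha(f)=\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}m(f\circ T_\alpha^k),
\end{equation}
so $\hat\mu_\alpha(f)$ is a Borel function of~$\alpha$.

\subsection{The quasistatic system}
The system is specified by a triangular array of parameters $\alpha_{n,k}\in[0,1]$, $0\le k\le n$, and a Borel curve $\gamma:[0,1]\to[0,1)$ with $\alpha_{n,\round{nt}}\to\gamma_t$. On level~$n$ of the array, the orbit of a point~$x$ is
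\[
x_{n,0}=x,\qquad x_{n,k}=T_{\alpha_{n,k}}(x_{n,k-1}).
\]
For $f\in C([0,1])$ and $t\in[0,1]$, we wish to compare
\[
\zeta_n(x,t)=\int_0^t f(x_{n,\round{ns}})\,ds
\qquad\text{with}\qquad
\zeta(t)=\int_0^t\hat\mu_{\gamma_s}(f)\,ds .
\]

\begin{defn}[\cite{S,LS}]
Let $(\mu_t)_{t\in[0,1]}$ be measures on $[0,1]$ such that $t\mapsto\mu_t(f)$ is measurable for each $f\in C([0,1])$. They form a \emph{physical family} with \emph{basin}~$A$ if $m(A)>0$ and $\zeta_n(x,t)\to\int_0^t\mu_s(f)\,ds$ for all $x\in A$, $t\in[0,1]$ and $f\in C([0,1])$. Families that agree for almost every~$t$ are identified.
\end{defn}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let $\beta_*\in(0,1)$. Assume that $\gamma:[0,1]\to[0,\beta_*]$ is continuous outside a finite set and that
\begin{equation}\label{eq:array}
\lim_{n\to\infty}\sup_{t\in[0,1]}|\alpha_{n,\round{nt}}-\gamma_t|=0 .
\end{equation}
\begin{enumerate}[(i)]
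\item For every $f\in C([0,1])$, the error
\[
\Delta_n(x)=\sup_{t\in[0,1]}|\zeta_n(x,t)-\zeta(t)|
\]
tends to zero in probability.

\smallskip
\item If $\beta_*<\frac12$, there is a set $A$ with $m(A)=1$ such that $\Delta_n(x)\to0$ for all $x\in A$ and all $f\in C([0,1])$. Thus $(\hat\mu_{\gamma_t})_{t\in[0,1]}$ is a physical family with basin~$A$. There is no other physical family.
\end{enumerate}
\end{thm}

This contains \cite[Theorem~1.4]{LS}, where it is assumed in addition that $\gamma$ is piecewise H\"older continuous with some exponent~$\theta$ and that the supremum in~\eqref{eq:array} is $O(n^{-\theta})$.

The idea is as follows. Both branches of $T_\alpha$ are increasing, convex and full. Hence the present state, conditioned on the branches taken so far, has a concave distribution function. A martingale inequality passes this property on to the limits of empirical measures over time windows of length~$\sqrt n$. Such a limit is also invariant under a single map~$T_{\gamma_t}$, and the two properties force it to be a mixture of $\delta_0$ and~$\hat\mu_{\gamma_t}$. It then remains to bound the time spent near the origin. The threshold~$\frac12$ enters only at this last step.

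By comparison, the proof in~\cite{LS} starts from the invariant cone and the polynomial memory-loss theorem of Aimino et al.~\cite{AHNTV}. It continues with a decomposition of $C^1$ functions into cone elements, bounds on multiple correlations, H\"older estimates for the parameter dependence of transfer operators and SRB densities, and the fourth moment criterion of~\cite{S}. Today the centered sums can instead be controlled by quoting the large deviation and moment bounds of Nicol, Perez Pereira and T\"or\"ok~\cite{NPT} or of Korepanov and Lepp\"anen~\cite{KL}. Those bounds are again built on memory loss, and they leave the limit of the means to be identified separately. None of these results is used below. On the other hand, our argument relies on compactness and gives no rate of convergence.

The individual devices have earlier sources. Lasota and Yorke~\cite{LY} exploited the fact that convex branches preserve nonincreasing densities; see also~\cite{LSV}, and see~\cite{CL} and its references for time-dependent systems. The comparison of an orbit with its conditional distributions, in Lemma~\ref{lem:martingale}, is a quantitative, time-dependent version of an argument of Hochman and Shmerkin \cite[Theorem~2.1]{HS}, \cite[Theorem~2.2]{H}. Conditioning on cylinders was used for quasistatic systems, together with memory loss, in~\cite{DS,L}. Deducing a strong law from martingales, compactness and uniqueness of an invariant measure goes back to Breiman~\cite{B}. The positive-part argument in Lemma~\ref{lem:mixture} is standard for Markov operators~\cite{LM}, and the truncation in Lemma~\ref{lem:origin} is in the manner of Fuk and Nagaev~\cite{FN}.

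\medskip
\noindent{\bf How the paper is organized.}
Section~\ref{sec:prelim} records two consequences of convexity. Section~\ref{sec:concave} describes the concave invariant measures and compares orbits with concave measures. Section~\ref{sec:origin} bounds the time spent near the origin. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.


\section{Preliminaries}\label{sec:prelim}

Call a probability measure $\nu$ on $[0,1]$ \emph{concave} if $y\mapsto\nu([0,y])$ is concave on $[0,1]$. Equivalently, $\nu=c\delta_0+h\,dm$ with $c\ge0$ and $h\ge0$ nonincreasing. Concave measures form a convex set. This set is closed, because under weak convergence the distribution functions converge at~$1$ and on a dense set, and the limiting one is right-continuous. Since $h(\frac12)\le2$, a concave measure satisfies
\begin{equation}\label{eq:half}
\nu([\tfrac12,\tfrac12+d])\le 2d,\qquad 0\le d\le\tfrac12 .
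\end{equation}

Fix $\beta\in(0,1)$ and put
\[
q_j=\bigl(1+(2^\beta-1)j\bigr)^{-1/\beta},\qquad Q_L=\sum_{j\ge L}q_j .
\]
Because $\beta<1$, we have $Q_0<\infty$ and $Q_L\to0$.

Until Section~\ref{sec:proof} we work with an arbitrary sequence $(\alpha_k)_{k\ge1}$ in $[0,\beta]$ and the orbits $x_0=x$, $x_k=T_{\alpha_k}(x_{k-1})$. The \emph{digits} of~$x$ are $s_k=1_{[1/2,1]}(x_k)$. A \emph{$k$-cylinder} is a set obtained by prescribing $s_0,\dots,s_{k-1}$, and $\cF_k$ is the sigma-algebra generated by the $k$-cylinders. Let $\pi_k^x$ be the conditional distribution of $x_k$ given~$\cF_k$. It depends on~$x$ only through the $k$-cylinder containing~$x$.

\begin{lem}\label{lem:cylinders}
Let $k,j\ge0$.
\begin{enumerate}[(a)]
\item Every $k$-cylinder is an interval which $x\mapsto x_k$ maps homeomorphically onto $[0,1)$ or $[0,1]$. The measures $\pi_k^x$ are concave.
\item If $x$ and $x'$ have the same digits $s_k,\dots,s_{k+j-1}$, then $|x_k-x'_k|\le q_j$.
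\end{enumerate}
\end{lem}

Part (b) is a form of a familiar estimate; compare~\cite{LSV,AHNTV}.

\begin{proof}
(a) Each branch of $T_\alpha$ is an increasing convex homeomorphism onto $[0,1)$ or $[0,1]$. By induction, so is the restriction of $x\mapsto x_k$ to a $k$-cylinder~$I$. Its inverse~$w$, extended continuously to $[0,1]$, is concave, and $\pi_k^x([0,y])=(w(y)-w(0))/m(I)$ for $x\in I$.

(b) Let $y<y'$ lie in the domain of one branch of $T_\alpha$, where $\alpha\le\beta$. Put $d=y'-y$, $d'=T_\alpha y'-T_\alpha y$ and $u=(2d)^\beta\le1$. On the right branch $d'=2d$, and on the left branch $d'\ge d+2^\alpha d^{1+\alpha}$. In both cases $d'\ge d(1+u)$. By convexity, $(1+u)^{-\beta}\le1-(1-2^{-\beta})u$ for $0\le u\le1$, whence
\[
(d')^{-\beta}\le d^{-\beta}-(2^\beta-1).
\]
If $x_k\ne x_k'$, applying this $j$ times gives $1\le|x_{k+j}-x'_{k+j}|^{-\beta}\le|x_k-x_k'|^{-\beta}-(2^\beta-1)j$.
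\end{proof}


\section{Concave measures and orbits}\label{sec:concave}

The first lemma explains why concavity is useful.

\begin{lem}\label{lem:mixture}
Let $0\le\alpha\le\beta$. A concave $T_\alpha$-invariant measure~$\nu$ equals $c\delta_0+(1-c)\hat\mu_\alpha$, where $c=\nu(\{0\})$.
\end{lem}

\begin{proof}
The signed measure $\sigma=\nu-c\delta_0-(1-c)\hat\mu_\alpha$ is invariant and has total mass zero. Its positive part $\sigma_+$ is invariant too. Indeed, $(T_\alpha)_*\sigma_+$ is a positive measure dominating $(T_\alpha)_*\sigma=\sigma$, so it dominates~$\sigma_+$, and the two have equal mass.

Suppose $\sigma\ne0$. Its density is a difference of monotone functions, hence continuous outside a countable set. The density is therefore positive on an open interval~$I$ and negative on an open interval~$J$. Apply Lemma~\ref{lem:cylinders} to the constant sequence~$\alpha$. By~(b), $I$ contains a $k$-cylinder for some~$k$, and then, by~(a), $I\cap T_\alpha^{-k}J$ contains an open interval. Thus $0=\sigma_+(J)=\sigma_+(T_\alpha^{-k}J)>0$, which is absurd.
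\end{proof}

The second lemma says that a long piece of a typical orbit is distributed almost like a concave measure. We use Azuma's inequality~\cite{A}: the sum of $\ell$ martingale differences, each bounded in modulus by~$K$, has modulus at least~$\ve\ell$ with probability at most $2\exp(-\ve^2\ell/(2K^2))$.

\begin{lem}\label{lem:martingale}
If $\phi:[0,1]\to\mathbb R$ is $1$-Lipschitz, then for all integers $a\ge0$, $\ell\ge1$ and all $\ve>0$,
\[
m\Biggl(\Biggl|\frac1\ell\sum_{k=a}^{a+\ell-1}\bigl(\phi(x_k)-\pi_k^x(\phi)\bigr)\Biggr|\ge\ve\Biggr)\le2\exp\Bigl(-\frac{\ve^2\ell}{2Q_0^2}\Bigr).
\]
\end{lem}

\begin{proof}
Put $b=a+\ell$. For $j<b$, let $E_j$ be conditional expectation given $\cF_j$. Let $E_b$ be the identity, that is, conditional expectation given all Borel sets. Since $\pi_k^x(\phi)=E_k\phi(x_k)$, telescoping gives
\[
\sum_{k=a}^{b-1}\bigl(\phi(x_k)-\pi_k^x(\phi)\bigr)=\sum_{j=a}^{b-1}D_j,
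\qquad D_j=\sum_{k=a}^{j}(E_{j+1}-E_j)\phi(x_k),
\]
and the $D_j$ are martingale differences. For $k\le j$, Lemma~\ref{lem:cylinders}(b) shows that the values of $\phi(x_k)$ on a $j$-cylinder lie in a closed interval of length~$q_{j-k}$. On that cylinder, $E_j\phi(x_k)$ and $E_{j+1}\phi(x_k)$ lie in the same interval. Hence $|D_j|\le Q_0$, and Azuma's inequality applies.
\end{proof}


\section{Time spent near the neutral fixed point}\label{sec:origin}

The next bound will rule out the atom in Lemma~\ref{lem:mixture}.

\begin{lem}\label{lem:origin}
Let $0<p<\frac1\beta-1$, and let $L\ge1$ be an integer. There is a constant $C=C(\beta,p,L)$ such that, for all $n\ge1$, the number $N=\#\{0\le i<n:x_i<2^{-L}\}$ satisfies
\[
m(N\ge2nQ_L)\le Cn^{-p}.
\]
\end{lem}

\begin{proof}
Set $s_{-1}=1$. For $k\ge0$ and $j\ge1$, let
\[
B_{k,j}=\{s_{k-1}=1,\ s_k=\dots=s_{k+j-1}=0\}
\]
be the event that a run of at least $j$ zeros begins at time~$k$. We claim that
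\begin{equation}\label{eq:product}
m(B_{k_1,j_1}\cap\dots\cap B_{k_r,j_r})\le q_{j_1}\cdots q_{j_r}
\qquad\text{whenever } k_1<\dots<k_r .
\end{equation}
On $B_{k,j}$ we have $x_k\le q_j$, by Lemma~\ref{lem:cylinders}(b) with $x'=0$. In particular, $m(B_{0,j})\le q_j$. For $k\ge1$ it follows that $x_{k-1}\in[\frac12,\frac12+\frac12q_j]$ on $B_{k,j}$, so~\eqref{eq:half}, applied to $\pi_{k-1}^x$, yields $m(B_{k,j}\mid\cF_{k-1})\le q_j$. If the intersection in~\eqref{eq:product} is nonempty, the first $r-1$ prescribed runs end before the digit $s_{k_r-1}=1$. The first $r-1$ events then belong to $\cF_{k_r-1}$, and~\eqref{eq:product} follows by induction on~$r$.

Suppose $x_i<2^{-L}$. Since $T_\alpha y\le2y$, we have $s_i=\dots=s_{i+L-1}=0$. Therefore $x\in B_{k,\,i-k+L}$, where $k\le i$ is the time at which this run of zeros begins. Different values of~$i$ give different pairs of indices, so
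\[
N\le\sum_{k=0}^{n-1}\sum_{j\ge L}1_{B_{k,j}} .
\]
We truncate at $M=\lceil n^{\beta(1+p)}\rceil$. Outside the set $\bigcup_{k<n}B_{k,M}$, whose measure is at most~$nq_M$,
\[
N\le\sum_{k=0}^{n-1}Y_k,\qquad\text{where}\quad Y_k=\sum_{L\le j<M}1_{B_{k,j}}\le M .
\]
Using $2^y\le1+y$ on $[0,1]$, multiplying out the product and applying~\eqref{eq:product} to each term, we get
\[
m\bigl(2^{\sum_kY_k/M}\bigr)\le m\Biggl(\prod_{k=0}^{n-1}\Bigl(1+\frac{Y_k}M\Bigr)\Biggr)\le\Bigl(1+\frac{Q_L}M\Bigr)^n\le e^{nQ_L/M}.
\]
By Markov's inequality,
\[
m(N\ge2nQ_L)\le nq_M+(e/4)^{nQ_L/M}.
\]
The first term is $O(n^{-p})$. The second decays faster than any power of~$n$, as $\beta(1+p)<1$.
\end{proof}


\section{Proof of main theorem}\label{sec:proof}

We first bound the error $\Delta_n$ by the time spent near the origin. Both parts of the theorem then follow from Lemma~\ref{lem:origin}.

\subsection{The common step ($0<\beta_*<1$)}
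Choose $\beta\in(\beta_*,1)$, with $\beta<\frac12$ if $\beta_*<\frac12$. By~\eqref{eq:array}, $\max_k\alpha_{n,k}\le\beta$ for all large~$n$, and we consider only such~$n$. Set $\alpha_{n,k}=0$ for $k>n$. The preceding lemmas then apply on each level of the array, with the same constants. We write $\pi_{n,k}^x$ for the conditional distributions on level~$n$, and
\[
R_{n,L}(x)=\frac1n\,\#\{0\le k<n:x_{n,k}<2^{-L}\}.
\]
By scaling, it suffices to treat observables with $\|f\|_\infty\le1$.

\begin{lem}\label{lem:reduction}
There is a set $A_0$ with $m(A_0)=1$ such that
\[
\limsup_{n\to\infty}\bigl(\Delta_n(x)-2R_{n,L}(x)\bigr)\le0
\]
for all $x\in A_0$, all $L\ge1$ and all $f\in C([0,1])$ with $\|f\|_\infty\le1$.
\end{lem}

\begin{proof}
Let $\ell=\lceil\sqrt n\,\rceil$ and $W_{n,t}=\{\round{nt},\dots,\round{nt}+\ell-1\}$. Define the probability measures
\[
\nu_{n,t}^x=\frac1\ell\sum_{k\in W_{n,t}}\delta_{x_{n,k}}
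\qquad\text{and}\qquad
\bar\nu_{n,t}^x=\frac1\ell\sum_{k\in W_{n,t}}\pi_{n,k}^x .
\]
The second one is concave by Lemma~\ref{lem:cylinders}(a).

\smallskip
\noindent{\bf Step 1: the set $A_0$.}
Let $G$ be the Borel set of pairs $(x,t)$ such that $t\in(0,1)$ is a continuity point of~$\gamma$ and $\nu_{n,t}^x(\phi)-\bar\nu_{n,t}^x(\phi)\to0$ for each of the functions $\phi(y)=y^i/i$, $i\ge1$. The bound in Lemma~\ref{lem:martingale} is summable in~$n$. So, for each continuity point $t\in(0,1)$, the Borel--Cantelli lemma gives $(x,t)\in G$ for almost every~$x$. By Fubini's theorem, the set
\[
A_0=\{x:(x,t)\in G\text{ for almost every }t\}
\]
has full measure.

\smallskip
\noindent{\bf Step 2: limits in one window.}
Fix $(x,t)\in G$, and suppose $\nu_{n,t}^x\to\nu$ along a subsequence. Polynomials are dense in $C([0,1])$, so $\bar\nu_{n,t}^x\to\nu$ along the same subsequence. Hence $\nu$ is concave.

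Let $T=T_{\gamma_t}$. By~\eqref{eq:array} and the continuity of $\gamma$ at~$t$, we have $\alpha_{n,k+1}\to\gamma_t$ uniformly in $k\in W_{n,t}$. The left branch $y+\frac12(2y)^{1+\alpha}$ is uniformly continuous in $(\alpha,y)$, and the right branch does not depend on~$\alpha$. So $x_{n,k+1}-Tx_{n,k}\to0$ uniformly in $k\in W_{n,t}$. Thus, for $g\in C([0,1])$,
\[
\nu_{n,t}^x(g\circ T-g)=\frac1\ell\sum_{k\in W_{n,t}}\bigl(g(x_{n,k+1})-g(x_{n,k})\bigr)+o(1)\to0,
\]
as the sum telescopes. The bounded function $g\circ T$ is continuous except possibly at~$\frac12$, where $\nu$ has no atom. Hence $\nu(g\circ T)=\nu(g)$, and $\nu$ is $T$-invariant.

The set $U=[0,2^{-L})$ is open in $[0,1]$, so Lemma~\ref{lem:mixture} and the portmanteau theorem give
\[
|\nu(f)-\hat\mu_{\gamma_t}(f)|\le2\nu(\{0\})\le2\liminf\nu_{n,t}^x(U),
\]
the lower limit being taken along the subsequence. Every subsequence of $(\nu_{n,t}^x)_n$ has a convergent subsequence. Consequently,
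\begin{equation}\label{eq:window}
\limsup_{n\to\infty}\eta_n(t)\le0,\qquad\text{where}\quad
\eta_n(t)=|\nu_{n,t}^x(f)-\hat\mu_{\gamma_t}(f)|-2\nu_{n,t}^x(U).
\end{equation}

\smallskip
\noindent{\bf Step 3: integration over the windows.}
For a Borel function $g$ with $|g|\le1$ and any $t\in[0,1]$, the integral
\[
\int_0^t\nu_{n,s}^x(g)\,ds=\frac1\ell\sum_{i=0}^{\ell-1}\int_{i/n}^{t+i/n}g(x_{n,\round{ns}})\,ds
\]
differs from $\int_0^tg(x_{n,\round{ns}})\,ds$ by at most $2\ell/n$. Taking $g=f$ and $g=1_U$, we obtain
\[
\Delta_n(x)-2R_{n,L}(x)\le\int_0^1\eta_n(s)\,ds+\frac{6\ell}n .
\]
For $x\in A_0$, the bound~\eqref{eq:window} holds for almost every~$t$. Fatou's lemma, applied to $2-\eta_n\ge0$, completes the proof.
\end{proof}

\subsection{Convergence in probability: proof of part (i)}
Given $\ve>0$, choose $L$ with $8Q_L\le\ve$. Then
\[
m(\Delta_n\ge\ve)\le m(\Delta_n-2R_{n,L}\ge\ve/2)+m(R_{n,L}\ge2Q_L).
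\]
The first term tends to zero by Lemma~\ref{lem:reduction}, and the second by Lemma~\ref{lem:origin}. \qed

\subsection{Almost sure convergence: proof of part (ii)}
Now $\beta<\frac12$, so we may take $p>1$ in Lemma~\ref{lem:origin}. By the Borel--Cantelli lemma, there is a set $A\subset A_0$ of full measure on which $\limsup_nR_{n,L}\le2Q_L$ for every~$L$. This set does not depend on~$f$. For $x\in A$, Lemma~\ref{lem:reduction} gives $\limsup_n\Delta_n(x)\le4Q_L$ for every~$L$, so $\Delta_n(x)\to0$.

Finally, let $(\mu_t)_{t\in[0,1]}$ be any physical family. Its basin meets~$A$, so
\[
\int_0^t\mu_s(f)\,ds=\int_0^t\hat\mu_{\gamma_s}(f)\,ds
\]
for all $t$ and all $f\in C([0,1])$. Take $f(y)=y^i$, $i\ge0$, and differentiate in~$t$. For almost every~$t$, the measures $\mu_t$ and $\hat\mu_{\gamma_t}$ on $[0,1]$ have the same moments, and hence coincide. \qed

\begin{remark}
It is also shown in~\cite{LS} that, in case (i) and for $C^1$ observables, the convergence is almost sure along a subsequence with $n_{i+1}/n_i\to1$. The proof of part~(ii) gives this for all continuous observables at once: take $n_i=i^r$ with an integer $r>1/p$, so that $\sum_in_i^{-p}<\infty$.
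\end{remark}

\begin{remark}\label{rem:SRB}
We used only two facts about $\hat\mu_\alpha$: that it is invariant with a nonincreasing density, and~\eqref{eq:Borel}. Both follow from the arguments above. A limit point $\nu$ of $\frac1n\sum_{k<n}(T_\alpha^k)_*m$ is concave by Lemma~\ref{lem:cylinders}(a), and is invariant by the telescoping in Step~2. Lemma~\ref{lem:origin} gives $\nu(\{0\})\le2Q_L$ for every~$L$, so $\nu$ has a nonincreasing density. The proof of part~(i) therefore applies to the constant array~$\alpha$, with $\nu$ in place of~$\hat\mu_\alpha$. It shows that the Birkhoff averages of each $f\in C([0,1])$ converge in probability to~$\nu(f)$. Integrating them, we see that $\nu$ is the only absolutely continuous invariant probability measure, and that~\eqref{eq:Borel} holds.
\end{remark}


\end{document}
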